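\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[$J$-reflection groups via central products]{Presentations, centers and classification of $J$-reflection groups via central products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $J$-reflection groups form a family of groups whose finite members are the irreducible complex reflection groups of rank two. Haladjian found presentations for them, computed their centers and classified them up to reflection isomorphisms. We give short proofs of these three theorems. The presentation is read off from a semidirect product of a free group with $\Z$. The center and the classification both follow from the computation of the centraliser of a reflection. Besides elementary group theory, we only use the classical action of a triangle group on the sphere or on the Euclidean or hyperbolic plane. In particular, the classification of complex reflection groups is not needed.
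\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex reflection group is a finite linear group over $\C$ generated by elements which fix a hyperplane pointwise. The irreducible ones were listed by Shephard and Todd \cite{ST}, and Brou\'e, Malle and Rouquier \cite{BMR} tabulated presentations for them. In the real case, all presentations follow a single pattern, that of Coxeter groups. Looking for such a pattern in complex rank two, Achar and Aubert \cite{AA} introduced $J$-groups.

\begin{definition}[\cite{AA}]\label{DefJ}
Given integers $k_1,k_2,k_3\geq 2$, let
\[
J(k_1,k_2,k_3)=\langle s,t,u \mid s^{k_1}=t^{k_2}=u^{k_3}=1,\ stu=tus=ust\rangle .
\]
If $d_1,d_2,d_3$ are pairwise coprime positive integers with $d_i\mid k_i$, the normal closure of $\{s^{d_1},t^{d_2},u^{d_3}\}$ in this group is the \textbf{$J$-group}
\[
H=J\begin{pmatrix}k_1&k_2&k_3\\ d_1&d_2&d_3\end{pmatrix},
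\]
and $J(k_1,k_2,k_3)$ is its \textbf{parent}. We write $C(H)$ for the multiset of the three columns $\binom{k_i}{d_i}$.
\end{definition}

Following Gobet \cite{Gob}, a \textbf{reflection} of $H$ is a non-identity element which is conjugate in the parent to a power of $s^{d_1}$, $t^{d_2}$ or $u^{d_3}$. A \textbf{reflection isomorphism} is a group isomorphism which restricts to a bijection between the sets of reflections. Gobet studied the $J$-groups with $(d_1,d_2,d_3)=(1,k_2,k_3)$, called toric reflection groups. Haladjian \cite{Hal} extended his results to the \textbf{$J$-reflection groups}
\[
W_b^c(k,bn,cm)=J\begin{pmatrix}k&bn&cm\\ 1&n&m\end{pmatrix},
\]
where $k,b,c,n,m$ are positive integers with $k,bn,cm\geq2$ and $\gcd(n,m)=1$. This family contains every irreducible complex reflection group of rank two \cite[Table 1]{Hal}. The main results of \cite{Hal} are the three theorems below.

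\begin{theorem}[{\cite[Theorem 2.29]{Hal}}]\label{ThmPres}
Write $m=qn+r$ with $0\leq r<n$. Set $x_i=t^{i-1}st^{1-i}$ for $1\leq i\leq n$, $y=t^n$, $z=u^m$, and abbreviate $x_1\cdots x_ny$ to $\delta$. The group $W_b^c(k,bn,cm)$ is presented by the generators $x_1,\dots,x_n,y,z$ and the relations
\begin{gather}
x_1^k=\dots=x_n^k=y^b=z^c=1,\label{Rtors}\\
\delta z=z\delta,\label{Rcomm}
\end{gather}
together with, for $1\leq i\leq n-r$,
\begin{equation}\label{Rone}
x_{i+1}\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r}=x_i\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r-1},
\end{equation}
and, for $n-r<i\leq n$,
\begin{equation}\label{Rtwo}
x_{i+1}\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n}=x_i\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n-1}.
\end{equation}
\end{theorem}

For the second theorem, we denote by
\[
W^+_{k_1,k_2,k_3}=\langle a_1,a_2,a_3\mid a_1^{k_1}=a_2^{k_2}=a_3^{k_3}=a_1a_2a_3=1\rangle
\]
the triangle group, that is, the rotation subgroup of the rank three Coxeter group with labels $k_1,k_2,k_3$.

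\begin{theorem}[{\cite[Theorem 2.52]{Hal}}]\label{ThmCenter}
The element $\Delta=\delta^mz^n$ generates the center of $W_b^c(k,bn,cm)$, and there is an exact sequence
\[
1\longrightarrow\langle\Delta\rangle\longrightarrow W_b^c(k,bn,cm)\longrightarrow W^+_{k,bn,cm}\longrightarrow1 .
\]
In particular, $W^+_{k,bn,cm}$ is the group of inner automorphisms of $W_b^c(k,bn,cm)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.11]{Hal}}]\label{ThmClass}
There is a reflection isomorphism between two $J$-reflection groups $H$ and $H'$ if and only if $C(H)=C(H')$.
\end{theorem}

In \cite{Hal}, Theorem \ref{ThmPres} comes from two successive runs of the Reidemeister--Schreier algorithm, each followed by Tietze transformations. Theorem \ref{ThmCenter} relies on the results of \cite{Gob} and, for finite groups, on the tables of \cite{BMR}. Theorem \ref{ThmClass} is reduced to the classifications of \cite{AA} and \cite{Gob} through five cases, which split into up to six subcases.

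In this article, we prove the three theorems directly. Our starting point is that the parent of a $J$-reflection group $H$ is the product of $H$ and the central subgroup $\langle stu\rangle$. Normal closures, conjugacy classes and centralisers can therefore be computed in the parent. Two observations then suffice.

\noindent$\bullet$ Before torsion is imposed, $H$ is a semidirect product of a free group with $\langle z\rangle$. Relations \eqref{Rcomm}--\eqref{Rtwo} record the action of $z$ on a generating set.

\noindent$\bullet$ If $A$ is the subgroup generated by the $i$-th element of $(s,t^n,u^m)$ and $A\neq1$, then $A$ has order $k_i/d_i$ and the center of $H$ has index $k_i$ in the centraliser of $A$. Thus the $i$-th column can be read off from $A$.

Several ingredients come from earlier work. The use of triangle groups and of their maximal finite subgroups is due to Gobet \cite{Gob}, as are the arguments with the abelianisation and with column permutations. The facts that $stu$ generates the parent modulo $H$ and that $\Delta=(stu)^{nm}$ appear in the proof of Theorem \ref{ThmCenter} in \cite{Hal}. Two-dimensional reflection representations of $J$-groups go back to \cite[Section 4]{AA}. Our semidirect product is an algebraic counterpart of Artin's computation of the group of a closed braid \cite{Art}, which is used in \cite{Neck} to identify the group defined by \eqref{Rcomm}--\eqref{Rtwo} with a link group. Finally, Garnier and Haladjian \cite{GH} have extended the presentations and the classification to a wider family of groups, by way of the $J$-braid groups of \cite{Braid}. We cite \cite{GH} from memory and have not been able to compare its proofs with ours. No result of these papers is assumed below.

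\medskip
Section 2 sets up the central product decomposition, then proves Theorems \ref{ThmPres} and \ref{ThmCenter}. Section 3 describes the cyclic subgroups generated by reflections and deduces Theorem \ref{ThmClass}.

\section{\texorpdfstring{$J$}{J}-reflection groups}

\subsection{Notation and a preliminary result}

\begin{notation}
We fix $H=W_b^c(k,bn,cm)$ and denote its parent by $G$. When it is convenient to treat the columns on an equal footing, we write
\[
(s_1,s_2,s_3)=(s,t,u),\quad (k_1,k_2,k_3)=(k,bn,cm),\quad (d_1,d_2,d_3)=(1,n,m).
\]
Let $\widehat G=\langle s,t,u\mid stu=tus=ust\rangle$, and let $\widehat H$ be the normal closure of $\{s,t^n,u^m\}$ in $\widehat G$. In both $\widehat G$ and $G$, we set
\[
w=st,\qquad \zeta=stu,
\]
and we define $x_i,y,z,\delta$ by the formulas of Theorem \ref{ThmPres}. The centraliser of a subset $A$ in a group $\Gamma$ is denoted by $Z_\Gamma(A)$.
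\end{notation}

The relations $stu=tus=ust$ say exactly that $\zeta$ commutes with $s$ and $t$. Since $s,t,\zeta$ generate $\widehat G$, the element $\zeta$ is central. Writing $F(s,t)$ for the free group on $s,t$, we get
\begin{equation}\label{Direct}
\widehat G=F(s,t)\times\langle\zeta\rangle\cong F(s,t)\times\Z .
\end{equation}

\begin{lemma}\label{Central}
Let $(\Gamma,N)$ be either $(\widehat G,\widehat H)$ or $(G,H)$.
\begin{enumerate}
\item $N$ is the kernel of the morphism $\Gamma\to\Z/n\times\Z/m$ sending $s,t,u$ to $(0,0)$, $(1,0)$, $(0,1)$ respectively.
\item We have $\Gamma=N\langle\zeta\rangle$ and $N\cap\langle\zeta\rangle=\langle\zeta^{nm}\rangle$.
\item Every element of $\Gamma$ has the same conjugates under $N$ as under $\Gamma$. Moreover, $Z(N)=N\cap Z(\Gamma)$, and $Z_\Gamma(A)=Z_N(A)\langle\zeta\rangle$ for all $A\subset N$.
\end{enumerate}
\end{lemma}

\begin{proof}
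We have $\Gamma/N=\langle t,u\mid t^n=u^m=1,\ tu=ut\rangle$, which is (1). The image of $\zeta$ is $(1,1)$. It generates $\Z/n\times\Z/m$ because $n$ and $m$ are coprime, whence (2). Point (3) follows from $\Gamma=N\langle\zeta\rangle$, since $\zeta$ is central.
\end{proof}

\subsection{The presentation of \texorpdfstring{$J$}{J}-reflection groups}

\begin{proof}[Proof of Theorem \ref{ThmPres}]
\fbox{$\widehat H$ is a semidirect product:}
Since $u=w^{-1}\zeta$, Equation \eqref{Direct} gives $\widehat G=F(s,t)\rtimes\langle u\rangle$, where $u$ has infinite order and $u^{-1}gu=wgw^{-1}$ for $g\in F(s,t)$. Let $F$ be the normal subgroup of $F(s,t)$ consisting of the words whose exponent sum in $t$ is divisible by $n$. By Lemma \ref{Central}(1), we have
\[
\widehat H=F\rtimes\langle z\rangle .
\]
The group $F$ is the fundamental group of a cycle of $n$ edges labelled $t$ with a loop labelled $s$ at each vertex, so it is free on $x_1,\dots,x_n,y$. Hence $\widehat H$ is presented by the generators $x_1,\dots,x_n,y,z$ and the relations
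\begin{equation}\label{Action}
z^{-1}gz=w^mgw^{-m}.
\end{equation}
Here the right-hand side is read as an element of $F$, and it is enough to let $g$ run over any generating set of $F$.

\smallskip\noindent
\fbox{Relations \eqref{Rcomm}--\eqref{Rtwo} present $\widehat H$:}
Let $f_i=x_1\cdots x_i$ for $0\leq i\leq n$, and $v_i=f_if_{i-1}^{-1}$ for $1\leq i\leq n$. The product $f_i$ telescopes, and we find in $F(s,t)$
\begin{equation}\label{Telescope}
f_i=w^it^{-i},\qquad v_i=w^{i-1}sw^{1-i},\qquad \delta=w^n .
\end{equation}
The elements $v_1,\dots,v_n,\delta$ generate $F$, because $f_i=v_i\cdots v_1$, $x_i=f_{i-1}^{-1}f_i$ and $y=f_n^{-1}\delta$. We write \eqref{Action} for these generators.

For $g=\delta$, we obtain \eqref{Rcomm}. For $g=v_i$, write $i+m=\ell n+j$ with $1\leq j\leq n$. By \eqref{Telescope} we have $w^mv_iw^{-m}=\delta^\ell v_j\delta^{-\ell}$, so the relation is $z^{-1}f_if_{i-1}^{-1}z=\delta^\ell f_jf_{j-1}^{-1}\delta^{-\ell}$, that is,
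\[
f_i^{-1}z\delta^\ell f_j=f_{i-1}^{-1}z\delta^\ell f_{j-1}.
\]
Using \eqref{Rcomm}, replace $z\delta^\ell$ by $\delta z\delta^{\ell-1}$ on both sides. As $f_i^{-1}\delta=x_{i+1}\cdots x_ny$, the relation becomes
\[
x_{i+1}\cdots x_nyz\delta^{\ell-1}x_1\cdots x_j=x_i\cdots x_nyz\delta^{\ell-1}x_1\cdots x_{j-1}.
\]
If $i\leq n-r$, then $(\ell,j)=(q,i+r)$ and this is \eqref{Rone}. Otherwise $(\ell,j)=(q+1,i+r-n)$ and this is \eqref{Rtwo}.

\smallskip\noindent
\fbox{Adding torsion:}
The kernel $K$ of $\widehat G\to G$ is the normal closure in $\widehat G$ of $s^k=x_1^k$, $t^{bn}=y^b$ and $u^{cm}=z^c$. It lies in $\widehat H$, and $H=\widehat H/K$. By Lemma \ref{Central}(3), $K$ is also the normal closure of these three elements in $\widehat H$. Since $K$ contains every $x_i^k$, adding the relations \eqref{Rtors} yields a presentation of $H$.
\end{proof}

\subsection{Centralisers of reflections and the center}

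Let $T=W^+_{k_1,k_2,k_3}$. The presentations of $G$ and $T$ show that $s_i\mapsto a_i$ defines a surjective morphism $\phi\colon G\to T$ with kernel $\langle\zeta\rangle$.

Let $X\subset\PP^1(\C)$ be the Riemann sphere, the Euclidean plane $\C$ or the hyperbolic unit disc, according as $\sum_i1/k_i$ is greater than, equal to or less than $1$. Its orientation-preserving isometries are M\"obius transformations. We use the following classical description of the tiling of $X$ by triangles with angles $\pi/k_1,\pi/k_2,\pi/k_3$, in which $p_1,p_2,p_3$ are the vertices of one tile.

\begin{theorem}[{see \cite[Chapter II]{Mag} or \cite[\S2]{Mil}}]\label{Triangle}
The group $T$ acts faithfully on $X$ by orientation-preserving isometries, in such a way that the following hold.
\begin{enumerate}
\item The points with non-trivial stabiliser form three distinct orbits $Tp_1$, $Tp_2$, $Tp_3$. The stabiliser of $p_i$ is $\langle a_i\rangle$ and has order $k_i$.
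\item $T$ is finite if and only if $X$ is the sphere. In that case, $(k_1,k_2,k_3)$ is a permutation of $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $T$ is respectively dihedral of order $2d$, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.
\end{enumerate}
\end{theorem}

We thus regard $T$ as a subgroup of $\mathrm{PGL}_2(\C)$, and each $p_i$ as a line in $\C^2$.

\begin{proposition}\label{Centraliser}
If $s_i^j\neq1$, then $Z_G(s_i^j)=\langle s_i,\zeta\rangle$. Moreover, $Z(G)=\langle\zeta\rangle$.
\end{proposition}

\begin{proof}
Since $a_i$ fixes $p_i$, it lifts to a matrix $\sigma_i\in\mathrm{GL}_2(\C)$ which is the identity on the line $p_i$. The matrix $\sigma_i^{k_i}$ is scalar and has eigenvalue $1$, so it is the identity. The product $\sigma_1\sigma_2\sigma_3$ is scalar, hence central. Therefore $s_i\mapsto\sigma_i$ defines a morphism $\rho\colon G\to\mathrm{GL}_2(\C)$ lifting $\phi$.

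Suppose that $g$ commutes with $s_i^j\neq1$. As $k_i\nmid j$, we have $a_i^j\neq 1$, so the space of vectors fixed by $\sigma_i^j$ is exactly the line $p_i$. This space is stable under $\rho(g)$. Thus $\phi(g)$ fixes $p_i$, which means that $\phi(g)\in\langle a_i\rangle$, or $g\in\langle s_i,\zeta\rangle$. The reverse inclusion is clear.

If $g$ is central, then by the above the M\"obius transformation $\phi(g)$ fixes the three distinct points $p_1,p_2,p_3$. It is therefore trivial, and $g\in\langle\zeta\rangle$.
\end{proof}

\begin{remark}
The lift to $\mathrm{GL}_2(\C)$ is what allows us to treat finite and infinite groups together. On the sphere, an element of $T$ may commute with a half-turn while exchanging its two poles, and $T$ may have a non-trivial center. Upstairs, the two poles are eigenlines with different eigenvalues, so no commuting matrix can exchange them.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmCenter}]
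By Lemma \ref{Central} and Proposition \ref{Centraliser}, we have
\[
Z(H)=H\cap Z(G)=H\cap\langle\zeta\rangle=\langle\zeta^{nm}\rangle .
\]
This group is the kernel of $\phi|_H$, and $\phi(H)=T$ because $G=H\langle\zeta\rangle$. Finally, $w$ and $u$ commute, so \eqref{Telescope} gives $\Delta=w^{nm}u^{nm}=\zeta^{nm}$.
\end{proof}

\begin{remark}
In \cite{Hal}, the exact sequence is displayed as the top row of an exact $3\times3$ diagram. The other rows and columns express that $G/\langle\zeta\rangle\cong T$ and $\langle\zeta\rangle/\langle\Delta\rangle\cong G/H\cong\Z/nm$, which we have also shown.
\end{remark}

\section{Classification up to reflection isomorphisms}

\subsection{Cyclic reflection subgroups}

We show here that the reflections of $H$ determine the columns $\binom{k_i}{d_i}$ with $d_i<k_i$.

\begin{definition}
A \textbf{cyclic reflection subgroup} of $H$ is a subgroup generated by one reflection. It is \textbf{maximal} if no other cyclic reflection subgroup contains it. For $i=1,2,3$, we set $A_i=\langle s_i^{d_i}\rangle$.
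\end{definition}

\begin{proposition}\label{Columns}
The subgroups $A_i$ with $d_i<k_i$ form a system of representatives for the $H$-conjugacy classes of maximal cyclic reflection subgroups of $H$. They satisfy
\[
|A_i|=k_i/d_i,\qquad [Z_H(A_i):Z(H)]=k_i .
\]
\end{proposition}

\begin{proof}
The abelianisation of $G$ is $\Z/k_1\times\Z/k_2\times\Z/k_3$, with $s_i$ generating the $i$-th factor. Hence $|A_i|=k_i/d_i$, and no non-trivial element of $A_i$ is conjugate to an element of $A_j$ for $j\neq i$. By Lemma \ref{Central}(3), every cyclic reflection subgroup is contained in an $H$-conjugate of some $A_j$. If $1\neq A_i\subset hA_jh^{-1}$, then $j=i$, and the inclusion is an equality since the two groups have the same finite order. This proves the first claim.

Let $d_i<k_i$. By Lemma \ref{Central}(3) and Proposition \ref{Centraliser}, we have
\[
Z_H(A_i)\langle\zeta\rangle=Z_G(A_i)=\langle s_i,\zeta\rangle .
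\]
So $\phi$ maps $Z_H(A_i)$ onto the group $\langle a_i\rangle$ of order $k_i$, with kernel $H\cap\langle\zeta\rangle=Z(H)$.
\end{proof}

\subsection{Proof of the classification}

The remaining columns have the form $\binom{k_i}{k_i}$ and carry no reflection. They are detected by the group $H/Z(H)\cong T$, thanks to the following well-known fact (compare \cite[Proposition 4.6]{Gob}).

\begin{lemma}\label{TopRow}
The isomorphism type of $T=W^+_{k_1,k_2,k_3}$ determines $k_1,k_2,k_3$ up to order.
\end{lemma}

\begin{proof}
The finite groups listed in Theorem \ref{Triangle}(2) are pairwise non-isomorphic, since $\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$ have no cyclic subgroup of index two. If $T$ is infinite, then $X$ is the Euclidean or hyperbolic plane. Every finite subgroup of $T$ then fixes a point, namely the circumcenter of an orbit, and a non-trivial element of $T$ fixes at most one point. Hence $p\mapsto\mathrm{Stab}_T(p)$ is a $T$-equivariant bijection from $Tp_1\sqcup Tp_2\sqcup Tp_3$ to the set of maximal finite subgroups of $T$. These subgroups thus form three conjugacy classes, with orders $k_1,k_2,k_3$.
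\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
\fbox{$\Rightarrow$:}
A reflection isomorphism $H\to H'$ induces a bijection between the conjugacy classes of maximal cyclic reflection subgroups. It preserves the order of each such subgroup and the index of the center in its centraliser. By Proposition \ref{Columns}, the columns with two different entries are therefore the same in $C(H)$ and $C(H')$, multiplicities included.

We also have $H/Z(H)\cong H'/Z(H')$. By Theorem \ref{ThmCenter} and Lemma \ref{TopRow}, the top entries of $C(H)$ and of $C(H')$ form the same multiset. Discard the top entries of the columns already matched. What is left, on each side, is the multiset of top entries of the columns with two equal entries. These columns therefore agree as well, and $C(H)=C(H')$.

\smallskip\noindent
\fbox{$\Leftarrow$:}
Sending the three defining generators to $(t,u,s)$, respectively to $(s^{-1},u^{-1},t^{-1})$, gives isomorphisms
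\[
J(k_2,k_3,k_1)\to J(k_1,k_2,k_3),\qquad J(k_1,k_3,k_2)\to J(k_1,k_2,k_3).
\]
Indeed, the products $tus=\zeta$ and $s^{-1}u^{-1}t^{-1}=\zeta^{-1}$ are central, and the inverse maps are defined in the same way. These isomorphisms restrict to reflection isomorphisms between $J$-groups whose columns differ by the corresponding $3$-cycle or transposition. Since these two permutations generate $\mathfrak S_3$, the theorem follows.
\end{proof}

\end{document}
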